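\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}

\title{A short proof of strong distortion for diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Le Roux and Mann that $\Diff^r_0(\R^d)$ and $\Diff^r(\R^d)$ are strongly distorted. The proof avoids the Mather--Thurston simplicity theorem, and for $r\geq 1$ it uses only calculus. It therefore works for all $0\leq r\leq\infty$, including the previously excluded case $r=d+1$. The same method shortens the proof of Schreier's property for diffeomorphism groups of closed manifolds and of interiors of compact manifolds.

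\medskip
\noindent MSC classes: 22F05, 57S05, 20F05
\end{abstract}

\section{Introduction}

In Problem 111 of the \emph{Scottish Book} \cite{Scottish}, Schreier asked for uncountable groups in which each countable subset lies in a finitely generated subgroup. This condition is now called the \emph{Schreier property}. Galvin \cite{Galvin} established it for infinite symmetric groups, and Le Roux and Mann \cite{LM} for many groups of homeomorphisms and diffeomorphisms. For Euclidean spaces they obtained a quantitative form of it, which Calegari and Freedman \cite{CF} had proved for homeomorphisms of spheres.

\begin{definition}
A group $G$ is \emph{strongly distorted} if there are integers $m$ and $w_0,w_1,\dots$ with the following property: for any sequence $\{f_n\}$ in $G$, one can find $m$ elements of $G$ such that each $f_n$ is a word of length at most $w_n$ in these elements and their inverses.
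\end{definition}

A strongly distorted group has the Schreier property, and all its isometric actions have bounded orbits \cite[Appendix]{CF}. The main theorem of \cite{LM} is the case $r\neq d+1$ of the following statement. As usual, a $C^0$ diffeomorphism is a homeomorphism, and $\Diff^r_0$ denotes the group of $C^r$ diffeomorphisms isotopic to the identity.

\begin{theorem}\label{main}
For all $d\geq1$ and all $0\leq r\leq\infty$, the groups $\Diff^r_0(\R^d)$ and $\Diff^r(\R^d)$ are strongly distorted.
\end{theorem}

Our purpose is to give a simple proof. The table compares it with the proof for $\Diff_0^r(\R^d)$ in \cite[\S4]{LM}.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{LM} & This paper\\ \hline
Simplicity theorem \cite{Mather,Thurston} & used & not used\\ \hline
Bound on commutator length \cite{BIP} & used & not used\\ \hline
Inductive separation of two families of orbits & used & not used\\ \hline
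Annulus or stable homeomorphism theorem & used & only for $r=0$\\ \hline
Regularity & $r\neq d+1$ & all $r$\\ \hline
Number of generators & $17$ & $9$\\ \hline
Length of the word for $f_n$ & $50n+24$ & $18n+20$\\ \hline
\end{tabular}
\end{center}

We also recover the other result of \cite{LM}. Here the simplicity theorem is still needed, but the affine subgroups of \cite[\S3]{LM} are not.

\begin{theorem}[Le Roux--Mann]\label{schreier}
Let $M$ be a closed $C^r$ manifold, or the interior of a compact $C^r$ manifold with boundary, where $0\leq r\leq\infty$ and $r\neq\dim(M)+1$. Then $\Diff^r_0(M)$ has the Schreier property. The full group $\Diff^r(M)$ has it exactly when $\Diff^r(M)/\Diff^r_0(M)$ is finitely generated.
\end{theorem}

\begin{remark}
In Theorem \ref{schreier}, ``interior'' is meant up to $C^r$ diffeomorphism. This is the hypothesis under which the result is proved in \cite[Prop.~5.1]{LM}, although the introduction there says ``homeomorphic''. We make no claim about exotic smooth structures on the ends.
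\end{remark}

\paragraph{Relation to earlier work.}
Three ideas in the proof of Theorem \ref{main} are borrowed. The first is the reduction to sequences supported in a fixed union of disjoint annuli. This is the strategy of \cite{LM}, and we only shorten its execution. The second is to store a whole sequence in one map, as a product of conjugates with disjoint supports. Versions of this appear in \cite{Fisher,Galvin,CF,Avila,LM}, and it also underlies later results on homeomorphism groups such as \cite{Vlamis}. The third is an infinite repetition in the style of Anderson \cite{Anderson}, which writes a map supported in disjoint annuli as a commutator with an outward shift. The form we need is in Rybicki \cite[proof of Lemma~2.9]{Rybicki}. That $\Diff_0^r(\R^d)$ is perfect for every $r$ goes back to work of Ling, McDuff and Schweitzer; see \cite{McDuff,Schweitzer}.

The last two ideas do not combine directly. To read off one term of a stored sequence, one takes a commutator with a map that fixes the supports of all the other terms, whereas the outward shift moves every point near infinity. Our observation is that a commutator with the shift is a product of two conjugates of a commutator with a \emph{half} shift. The half shift can be cut off between consecutive annuli, and the resulting gaps have room for all the other terms. We have not found this step, or the case $r=d+1$ of Theorem \ref{main}, in the literature.

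\paragraph{Contents and outline of paper.}
Section \ref{Rd-sec} contains the whole proof of Theorem \ref{main}. Theorem \ref{schreier} is proved in Sections \ref{closed-sec} and \ref{open-sec}. No result of \cite{LM} is assumed.

\section{Strong distortion for $\Diff^r_0(\R^d)$}\label{Rd-sec}

Fix $d\geq 1$ and $0\leq r\leq\infty$. Let $G=\Diff^r_0(\R^d)$, the group of orientation-preserving $C^r$ diffeomorphisms of $\R^d$. Write $[a,b]=aba^{-1}b^{-1}$, and for $n\geq0$ consider the word
$$
\omega_n(A,S,T,U)=[S^{-n}AS^n,U]\;T\;[S^{-n}AS^n,U]\;T^{-1},
$$
which has length $8n+10$. We prove the following explicit statement.

\begin{theorem}\label{explicit}
For every sequence $\{f_n\}_{n\geq0}$ in $G$ there are nine elements $A,S,T,U,A',S',T',U',\phi$ of $G$ such that, for all $n$,
$$
f_n=\omega_n(A,S,T,U)\;\phi^n\;\omega_n(A',S',T',U')\;\phi^{-n}.
$$
\end{theorem}

Theorem \ref{main} follows, with $m=9$ and $w_n=18n+20$ for $G$. Adding a reflection gives $m=10$ and $w_n=18n+21$ for $\Diff^r(\R^d)$. As in \cite{LM}, the words used for $G$ do not depend on the sequence.

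We will repeatedly use the fact that, for homeomorphisms $a,b,b'$,
\begin{equation}\label{local}
b=b'\text{ on }\supp(a)\quad\Longrightarrow\quad bab^{-1}=b'a\,b'^{-1}.
\end{equation}
Indeed, $b^{-1}b'$ then fixes $\supp(a)$ pointwise, and so commutes with $a$.

Identify $\R^d\setminus\{0\}$ with $\mathbb S^{d-1}\times\R$, the second coordinate being $t=\log|x|$. An \emph{annulus} is a set $\{p\leq t\leq q\}$ with $p<q$; for $d=1$ this is a pair of intervals. A \emph{standard union} is a set
$$
\bigcup_{j\geq0}\{p_j\leq t\leq q_j\},\qquad p_0<q_0<p_1<q_1<\cdots\longrightarrow+\infty .
$$
A \emph{radial map} is an element of $G$ of the form $\id\times\tau$, where $\tau$ is a smooth diffeomorphism of $\R$ equal to the identity near $-\infty$. Any strictly increasing sequence tending to $+\infty$ can be sent to any other by such a $\tau$. Hence any standard union can be sent to any other, annulus by annulus, by a radial map.

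\subsection{Sequences supported in annuli}

The next proposition is the heart of the argument.

\begin{proposition}\label{key}
Suppose that all the maps $f_n\in G$, $n\geq0$, are supported in one standard union $X$. Then there are $A,S,T,U\in G$ with $f_n=\omega_n(A,S,T,U)$ for all $n$.
\end{proposition}

We first show how to displace a standard union.

\begin{lemma}\label{displace}
For every standard union $W$ there is a radial map $S$ such that the sets $S^n(W)$, $n\geq0$, are pairwise disjoint and form a locally finite family.
\end{lemma}

\begin{proof}
After a radial conjugation we may assume that
$$
W=\bigcup_{j\geq1}\Big\{\,j+\tfrac1{2j+1}\leq t\leq j+\tfrac1{2j}\,\Big\}.
$$
The intervals $[\frac1{2j+1},\frac1{2j}]$ are disjoint subsets of $(0,1)$, so no two values of $t$ on $W$ differ by a nonzero integer. Let $S$ act by $t\mapsto t+1$ for $t\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
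The conclusion is invariant under conjugation, so we may take $X$ to be the first of the two standard unions
$$
X=\bigcup_{j\geq0}\{8j+1\leq t\leq 8j+2\},\qquad W=\bigcup_{j\geq0}\{8j\leq t\leq 8j+7\}.
$$
Let $T$ be a radial map acting by $t\mapsto t+4$ for $t\geq0$, so that $T^2(X)\subset X$. Both $[8j+1,8j+2]$ and its translate by $4$ lie in $(8j,8j+7)$. Thus there is a radial map $U$ that is supported in $W$ and equals $T$ on $X$.

For each $n$, set
$$
a_n=f_n\,(T^2f_nT^{-2})\,(T^4f_nT^{-4})\cdots .
$$
Every factor is supported in $X$, and hence preserves the ball bounded by the sphere $\{t=8j\}$, for each $j$. On that ball, all factors after the first $j$ are the identity. So $a_n$ is a well-defined $C^r$ diffeomorphism supported in $X$. It satisfies $a_n=f_n\,T^2a_nT^{-2}$, and therefore
\begin{equation}\label{half}
f_n=[a_n,T^2]=[a_n,T]\;T\;[a_n,T]\;T^{-1}.
\end{equation}

Now apply Lemma \ref{displace} to $W$ to obtain $S$, and put
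$$
A=\prod_{n\geq0}S^na_nS^{-n}.
$$
The factors are supported in the sets $S^n(W)$, which are disjoint and locally finite. So $A\in G$, and $S^{-n}AS^n=a_n$ on $W$. Since $T=U$ on $\supp(a_n)$, and $a_n=S^{-n}AS^n$ on $\supp(U)$, two applications of \eqref{local} give
$$
[a_n,T]=[a_n,U]=[S^{-n}AS^n,U].
$$
Substituting this in \eqref{half} finishes the proof.
\end{proof}

\subsection{Arbitrary sequences}

The reduction to Proposition \ref{key} rests on a standard extension lemma, whose proof we include. For $r=0$ it needs the following classical theorem, which takes the place of the annulus theorem in \cite{LM}. It is due to Kirby \cite{Kirby} for $d\geq5$ and to Quinn \cite{Quinn} for $d=4$. See \cite{BG} for $d\leq 3$ and for the relation between the two theorems.

\begin{theorem*}[Stable homeomorphism theorem]
Every orientation-preserving homeomorphism of $\R^d$ is a finite product of homeomorphisms, each of which is the identity on some nonempty open set.
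\end{theorem*}

\begin{lemma}\label{extend}
If $f\in G$ and $K\subset\R^d$ is compact, then $f$ agrees on $K$ with a compactly supported element of $G$.
\end{lemma}

\begin{proof}
Let $H$ be the set of $f\in G$ for which this holds for every $K$. It is closed under composition and contains the compactly supported maps. It contains the orientation-preserving affine maps, because these are products of time one maps of affine vector fields, and a vector field can be cut off outside a large ball.

The set $H$ also contains every $f\in G$ that is the identity on a nonempty open set $V$. Indeed, the affine case provides a compactly supported $\rho\in G$ with $\rho(K)\subset V$, and then $(f\rho^{-1}f^{-1})\rho$ is compactly supported and equals $f$ on $K$. For $r=0$, the stable homeomorphism theorem now gives $H=G$.

Let $r\geq1$ and $f\in G$. Composing with an affine map, we may assume that $f(0)=0$ and $Df(0)=I$. Take a smooth compactly supported function $\chi$ equal to $1$ near $0$, and set
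$$c(x)=x+\chi(x/\varepsilon)\,(f(x)-x).$$
Since $f(x)-x=o(|x|)$ and $Df$ is continuous, $\sup\|Dc-I\|\to0$ as $\varepsilon\to0$. So for small $\varepsilon$ the map $c$ is a compactly supported $C^r$ diffeomorphism equal to $f$ near $0$. Then $f=c\,(c^{-1}f)\in H$.
\end{proof}

\begin{lemma}\label{annuli}
For every sequence $\{f_n\}_{n\geq0}$ in $G$ there are standard unions $X=\bigcup X_j$ and $C=\bigcup C_j$, and maps $g_n\in G$ supported in $X$, such that $g_n=f_n$ on the annulus $C_j$ whenever $j\geq n$.
\end{lemma}

\begin{proof}
Suppose that the annuli $X_i$ have been chosen for $i<j$. Let $B$ be the closed ball bounded by $\{t=p\}$, where $p\geq j$ is so large that these annuli lie in the interior of $B$. Using Lemma \ref{extend}, choose in turn:
\begin{enumerate}
\item for each $n\leq j$, a compactly supported $c_n\in G$ equal to $f_n$ on $B$;
\item an annulus $C_j$ disjoint from $B$ and from the compact sets $f_n^{-1}(\supp(c_n))$, $n\leq j$;
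\item for each $n\leq j$, a compactly supported $c'_n\in G$ equal to $f_n$ on $B\cup C_j$.
\end{enumerate}
Then $g_{n,j}=c_n^{-1}c'_n$ is compactly supported, is the identity on $B$, and equals $f_n$ on $C_j$. Take $X_j=\{p\leq t\leq q\}$, with $q$ so large that $X_j$ contains $C_j$ and the supports of $g_{0,j},\dots,g_{j,j}$. This completes the inductive step. The annuli $X_j$ are disjoint and locally finite, so we may set $g_n=\prod_{j\geq n}g_{n,j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Take $C_j$ and $g_n$ from Lemma \ref{annuli}, and a radial map $\phi$ with $\phi(C_j)=C_{j+1}$ for all $j\geq 0$. Define $h_n$ by
$$
f_n=g_n\;\phi^n\,h_n\,\phi^{-n}.
$$
Proposition \ref{key} gives $g_n=\omega_n(A,S,T,U)$ for suitable $A,S,T,U$.

Since $g_n^{-1}f_n$ is the identity on $C_j$ for $j\geq n$, the map $h_n$ is the identity on every $C_j$. So it is supported in $D\cup Y$, where $D$ is the closed ball bounded by the inner boundary of $C_0$, and $Y$ is the standard union of the annuli between consecutive $C_j$. Let $C'$ be an annulus in the interior of $C_0$. Shrinking $D$ and then sliding it gives a map $\theta\in G$, supported in the interior of the ball $D\cup C_0$, with $\theta(D)\subset C'$. All the maps $\theta h_n\theta^{-1}$ are then supported in the standard union $C'\cup Y$. Apply Proposition \ref{key} to them, and conjugate the four resulting elements by $\theta^{-1}$. This gives $h_n=\omega_n(A',S',T',U')$, as required.
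\end{proof}

\section{Schreier's property for $\Diff^r_0(M)$, $M$ closed}\label{closed-sec}

We turn to Theorem \ref{schreier}. Let $M$ be a $C^r$ manifold of dimension $d\geq1$ without boundary, and let $\Diff^r_c(M)$ be the group of diffeomorphisms joined to the identity by a compactly supported isotopy. For $Z\subset M$ open, we regard $\Diff^r_c(Z)$ as a subgroup of $\Diff^r_c(M)$. A \emph{ball} in $M$ is the image of an open Euclidean ball under a $C^r$ embedding $\R^d\to M$. We use two classical results.

\begin{theorem}[Simplicity \cite{Anderson,Fisher,Epstein,Mather,Thurston}]\label{simple}
If $r\neq d+1$, then $\Diff^r_c(\R^d)$ is simple.
\end{theorem}

\begin{theorem}[Fragmentation and isotopy extension]\label{frag}
Let $0\leq r\leq\infty$.
\begin{enumerate}
\item[(a)] For any open cover $\mathcal U$ of $M$, the subgroups $\Diff^r_c(Z)$, $Z\in\mathcal U$, generate $\Diff^r_c(M)$.
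\item[(b)] Let $K\subset M$ be compact. If $f\in\Diff^r(M)$ is isotopic to the identity, or is close enough to the identity in the compact-open $C^r$ topology, then $f$ agrees on $K$ with an element of $\Diff^r_c(M)$.
\end{enumerate}
\end{theorem}

For $r\geq1$, Theorem \ref{frag} is proved with bump functions; see \cite{Banyaga} and \cite[\S2]{Schweitzer}. For $r=0$ it is due to Edwards and Kirby \cite{EK}.

The next proposition is the local form of Theorem \ref{schreier}. As in \cite{Avila}, we store maps so close to the identity that their product is $C^r$, and as in \cite{LM}, we obtain such maps by taking roots in flows. We then use \eqref{local}, which spares us from writing the roots as commutators.

\begin{proposition}\label{ball}
Let $r\neq d+1$, and let $Z$ be a ball in $M$. Every countable set $F\subset\Diff^r_c(Z)$ lies in a subgroup of $\Diff^r_c(M)$ with three generators.
\end{proposition}

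\begin{proof}
We may assume that $M=\R^d$ and that $Z$ is a Euclidean ball in $\{1<|x|<2\}$. Choose $S\in\Diff^r_c(\R^d)$ with $S(x)=x/2$ for $|x|\leq2$. The balls $S^n(Z)$, $n\geq 0$, are then disjoint. Let $u^s$ be the flow of a smooth vector field compactly supported in $Z$, with $u=u^1\neq\id$.

By Theorem \ref{simple}, the group $\Diff_c^r(Z)$ is generated by the conjugacy class of $u$. So there is a countable set $V\subset\Diff_c^r(Z)$ with $F\subset\langle vuv^{-1}:v\in V\rangle$. For the same reason, there are elements $g_1,g_2,\dots$ of this conjugacy class with $V\subset\langle g_1,g_2,\dots\rangle$.

Conjugating $u^{1/k}$ gives a $k$th root of $g_n$ in $\Diff_c^r(Z)$, which tends to the identity in the $C^r$ topology as $k\to\infty$. Choose such a root $a_n$, say $a_n^{k_n}=g_n$, for which $S^na_nS^{-n}-\id$ has $C^{\min(n,r)}$ norm at most $4^{-n}$. Then
$$
A=\id+\sum_{n\geq1}\big(S^na_nS^{-n}-\id\big)
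$$
is of class $C^r$. It equals $S^na_nS^{-n}$ on $S^n(Z)$ for $n\geq1$ and is the identity elsewhere, so it is a compactly supported homeomorphism. If $r=0$, the Alexander trick shows that $A\in\Diff^r_c(\R^d)$. If $r\geq1$, then $\|DA-I\|\leq\frac13$, and the straight line from $\id$ to $A$ gives the same conclusion.

The map $(S^{-n}AS^n)^{k_n}$ preserves $Z$ and equals $g_n$ there. Hence each $v\in V$ agrees on $Z$ with an element of $\langle A,S\rangle$. By \eqref{local}, $vuv^{-1}\in\langle A,S,u\rangle$. Therefore $F\subset\langle A,S,u\rangle$.
\end{proof}

If $M$ is closed, cover it by finitely many balls $Z_i$. By Theorem \ref{frag}(a), a countable subset of $\Diff^r_0(M)$ lies in the group generated by countably many elements of the groups $\Diff^r_c(Z_i)$. Applying Proposition \ref{ball} once for each $i$ shows that $\Diff_0^r(M)$ has the Schreier property.

\section{Schreier's property for $\Diff^r_0(M)$, $M$ noncompact}\label{open-sec}

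Now let $M$ be the interior of a compact $C^r$ manifold with nonempty boundary $N$.

\begin{proposition}\label{open}
If $r\neq \dim(M)+1$, then $\Diff^r_0(M)$ has the Schreier property.
\end{proposition}

A collar identifies an open subset of $M$ with $N\times\R$, in such a way that the sets $M_s=M\setminus(N\times(s,\infty))$ are compact and the sets $N\times[s,\infty)$ are closed. Define annuli, standard unions and radial maps as in Section \ref{Rd-sec}, with $N$ in place of $\mathbb S^{d-1}$. Any diffeomorphism supported in some $N\times[s,\infty)$ belongs to $\Diff^r_0(M)$: an isotopy is obtained by translating its support to $+\infty$.

With the sets $M_s$ in place of the balls about the origin, the proof of Proposition \ref{key} applies unchanged. The four maps it produces are supported in some $N\times[s,\infty)$, so they lie in $\Diff_0^r(M)$. The proof of Lemma \ref{annuli} also applies, with Theorem \ref{frag}(b) in place of Lemma \ref{extend}. It gives maps $g_n$ that are the identity on $M_0$, and annuli $C_j$ disjoint from $M_0$.

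\begin{proof}[Proof of Proposition \ref{open}]
By Theorem \ref{frag}(b), any sequence in $\Diff^r_0(M)$ has the form $\{k_nf_n\}$, where $k_n\in\Diff^r_c(M)$, and $f_n\in\Diff_0^r(M)$ is the identity on $M_0$.

Cover $M_0$ by finitely many balls $Z_i$, and let $\psi$ be a radial map acting by $t\mapsto t+1$ for $t\geq0$. The sets $\psi^m(Z_i)$, $m\geq0$, cover $M$. By Theorem \ref{frag}(a), the group generated by $\psi$ and the $\Diff^r_c(Z_i)$ contains $\Diff^r_c(M)$. So Proposition \ref{ball} puts $\{k_n\}$ in a finitely generated subgroup of $\Diff_0^r(M)$.

Write $f_n=g_n\phi^nh_n\phi^{-n}$ as in the proof of Theorem \ref{explicit}, choosing $\phi$ to be the identity on $M_0$. Every $h_n$ is the identity on $M_0\cup\bigcup_j C_j$, and the closure of the complement of this set is a standard union. Thus Proposition \ref{key} applies to both $\{g_n\}$ and $\{h_n\}$, and $\{f_n\}$ also lies in a finitely generated subgroup.
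\end{proof}

\begin{remark}
Suppose that $M=P\times\R^k$, with $P$ closed and $k\geq1$. Then the whole proof of Theorem \ref{explicit} applies, with $N=P\times\mathbb S^{k-1}$ and with $\id_P\times\theta$ in place of $\theta$. So $\Diff^r_0(P\times\R^k)$ is strongly distorted for every $r$. Away from the critical regularity, this is the second assertion of \cite[Prop.~5.1]{LM}.
\end{remark}

\subsection{Mapping class groups}

It remains to prove the last sentence of Theorem \ref{schreier}, which we deduce as in \cite{LM}. Apply Theorem \ref{frag}(b) with $K=M$ if $M$ is closed, and with $K=M_0$ otherwise. Since a diffeomorphism that is the identity on $K$ lies in $\Diff^r_0(M)$, this subgroup is open in the second countable group $\Diff^r(M)$. So the quotient $Q=\Diff^r(M)/\Diff^r_0(M)$ is countable.

If $\Diff^r(M)$ has the Schreier property, then a set of coset representatives lies in a finitely generated subgroup, and so $Q$ is finitely generated. Conversely, if $Q$ is finitely generated, then $\Diff^r(M)=\Gamma\cdot\Diff^r_0(M)$ for some finitely generated subgroup $\Gamma$. The Schreier property therefore passes from $\Diff^r_0(M)$ to $\Diff^r(M)$. \qed

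\section{Further questions}

Le Roux and Mann asked whether two generators always suffice in $\Homeo_0(\R)$. We have not tried to minimize the number of generators in Theorem \ref{explicit}.

\begin{question}
Does the least number $m$ in the definition of strong distortion for $\Diff^r_0(\R^d)$ depend on $r$ or on $d$?
\end{question}

In Theorem \ref{schreier}, the restriction on $r$ enters only through Proposition \ref{ball}. A closed manifold has no end toward which to push the repetition, so the method of Section \ref{Rd-sec} does not reach the following case, also left aside in \cite{LM}.

\begin{question}
If $M$ is closed of dimension $d$, does $\Diff^{d+1}_0(M)$ have the Schreier property?
\end{question}

\end{document}
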